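\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\usepackage{booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exact large-field laws for quantum spin mixing of $N$ spin-1 atoms\\ beyond the single-mode approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single-mode approximation (SMA) assigns one spatial orbital to all Zeeman components of a spinor gas. Recent numerical work on two spin-1 atoms in a one-dimensional box found that it deteriorates as the quadratic Zeeman energy $|q|$ grows. We determine the large-$|q|$ behavior for any atom number $N$ and any contact couplings, without expanding in the interaction. The ground-state fidelity between the spin components falls as $|q|^{-1/2}$, with a coefficient fixed by the density matrix and the local pair correlation of the majority gas. The minority population falls as $|q|^{-3/2}$, and no orbital holds more than a fraction $O(|q|^{-1/2})$ of it. The exception is odd $N$ at negative $q$, where the fidelity has a positive limit. After a quench, the spin populations freeze for all but a vanishing fraction of large $q$. For two atoms the exceptional values form an infinite series of resonances, and we find their limiting shape. For weak spin exchange we obtain the positions, widths, and frequencies of all first-order resonances in closed form.
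\end{abstract}

\maketitle

\section{Introduction}

Collisions in a spin-1 Bose gas convert two atoms with $m_F=0$ into a pair with $m_F=\pm1$ and back. The quadratic Zeeman energy $q$ sets the cost of this conversion and thereby controls both the magnetic order and the spin dynamics~\cite{Ho,Ohmi,KU,SKU}. Much of the theory rests on the single-mode approximation (SMA), which removes the spatial motion from the problem~\cite{Law}.

The limits of the SMA have mostly been studied in mean-field and Bogoliubov theory. Ground states can have component-dependent profiles~\cite{Yi,Zhang}, and spin oscillations can resonate with trap excitations~\cite{Klempt,Jie20,Jie23}. Wills, Blume, and Guan recently classified such resonances in a mean-field coupled-channel framework~\cite{Wills}. Correlation effects in one dimension (1D) have been treated numerically~\cite{Mittal}, and the Bethe ansatz applies at special couplings~\cite{Cao}.

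Liu, Deng, Qiao, and Zhang~\cite{Liu} studied the quantum problem of two atoms in a 1D hard-wall box, using numerical generalized Van Vleck (GVV) theory supported by first-order perturbation theory and a three-level model. They found that the fidelity between the spin components of the ground state decreases with $|q|$, and that the minority density is enhanced at the trap center. After a quench of $q$ they found several resonances of nearly equal height, each with a slow oscillation (macromotion) absent from the SMA. Their work does not give the limit of the fidelity or the fate of the resonances as $|q|\to\infty$, and it does not treat $N>2$.

Here we take the large-$|q|$ limit of the same model with the interaction kept to all orders. Theorem~\ref{th:gs} gives the asymptotic fidelity, including its coefficient, for every $N$. It also gives the minority density matrix and shows an even--odd effect in $N$. Theorem~\ref{th:freeze} shows, again for every $N$, that resonances occupy a vanishing fraction of the large-$q$ axis. For two atoms, Theorem~\ref{th:high} shows that infinitely many resonances nevertheless survive with finite height and width. Theorem~\ref{th:weak} gives their parameters for weak spin exchange and any spin-independent repulsion. The proofs are in the appendices.

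\section{Model and Method}

\subsection{Hamiltonian}

We consider $N\ge2$ spin-1 bosons with zero total magnetization in a hard-wall box $0\le x\le1$. With $\hbar$ and the mass set to one, the Hamiltonian of Ref.~\cite{Liu} is
\begin{align}
H&=T+V+q\sum_i f_{z,i}^2,\qquad T=-\frac12\sum_i\partial_{x_i}^2,\nonumber\\
V&=\sum_{i<j}\delta(x_i-x_j)\bigl(c_0+c_2\vec f_i\cdot\vec f_j\bigr).
\end{align}
The couplings are arbitrary real numbers with $c_2\neq0$. All Hamiltonians are defined by their quadratic forms on states of finite kinetic energy.

In terms of field operators $\hat\psi_m$, the only part of $V$ that changes the component numbers $N_m$ is~\cite{Law}
\begin{equation}
c_2\int dx\,\bigl(\hat\psi_1^\dagger\hat\psi_{-1}^\dagger\hat\psi_0\hat\psi_0+\text{H.c.}\bigr).
\label{eq:mix}
\end{equation}
The rest is a density--density contact interaction. Its strength is $c_0$ for a $(0,0)$ pair, $c_0-c_2$ for a $(1,-1)$ pair, and $c_0+c_2$ for all other pairs.

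\subsection{Expansion in minority pairs}

Define
\begin{equation}
\kappa=\sqrt{2|q|},\qquad
K=\begin{cases}N_1,&q>0,\\ \lfloor N_0/2\rfloor,&q<0.\end{cases}
\end{equation}
Since $N_1=N_{-1}$, we have, after dropping a constant,
\begin{equation}
H=T+V+\kappa^2K .
\end{equation}
The operator $K$ counts the pairs that cost Zeeman energy, and $V$ changes it by at most one. We write $\Psi_k$, $\Psi_{>k}$, and $\Psi_{<k}$ for the parts of a state with $K=k$, $K>k$, and $K<k$. The restriction of the form $T+V$ to the sector $K=k$ defines a Hamiltonian $h_k$ with discrete spectrum.

Our estimates use the quantities
\begin{align}
|\Psi|_c^2&=\sum_{i<j}\la\Psi|\delta(x_i-x_j)|\Psi\ra,\nonumber\\
\|\Psi\|_\kappa^2&=\|\nabla\Psi\|^2+\kappa^2\|\Psi\|^2 .
\end{align}
Both are sums over the sectors of $K$, because $K$ acts only on spin. A function of one variable that vanishes at the walls obeys $\max|u|^2\le\|u\|\,\|u'\|$. Applying this to one coordinate gives
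\begin{align}
|\Psi|_c^2&\le C\|\Psi\|\,\|\nabla\Psi\|\le C\kappa^{-1}\|\Psi\|_\kappa^2,\label{eq:trace}\\
|\la\Psi'|V|\Psi\ra|&\le C|\Psi'|_c|\Psi|_c,\label{eq:V}\\
\la\Psi|T+V|\Psi\ra&\ge\tfrac14\|\nabla\Psi\|^2-C\|\Psi\|^2.\label{eq:coer}
\end{align}
Constants denoted by $C$, or implicit in $O(\cdot)$ at large $|q|$, may depend on $N$, $c_0$, and $c_2$ but not on $q$. The factor $\kappa^{-1}$ in Eq.~(\ref{eq:trace}) is the small parameter, so the couplings need not be weak. For operators, $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|_\infty$ are the trace, Hilbert--Schmidt, and operator norms.

\subsection{Interacting two-atom basis}
\label{sec:two}

For $N=2$ we need the eigenstates of $h(c)=T+c\,\delta(x_1-x_2)$ that are even under exchange and under reflection of the box. They are known~\cite{Gaudin}, and we use the construction of Geiger \emph{et al.}~\cite{Geiger}.

Such a state is fixed by its values on the triangle $0<\eta<\xi<1$, where $\xi=x_1+x_2$ and $\eta=x_2-x_1$. Extending it antisymmetrically across the wall $\xi=\eta$ gives a unitary map onto the antisymmetric functions on the unit square. Under this map $h(c)$ becomes $\ell_\xi+\ell_\eta$, where $\ell=-d^2/d\xi^2$ with the boundary conditions $u'(0)=cu(0)/2$ and $u'(1)=0$.

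The normalized eigenfunctions of $\ell$ are $u_n\propto\cos k_n(1-\xi)$, $n\ge0$, with $u_n(0)>0$. Their eigenvalues $\lambda_n=k_n^2$ and contact weights $w_n$ obey
\begin{equation}
k_n\tan k_n=\frac c2,\quad
w_n\equiv\frac{u_n(0)^2}{2}=\frac{\lambda_n}{\lambda_n+c/2+c^2/4}.
\label{eq:robin}
\end{equation}
Here $k_0$ is imaginary if $c<0$, and $w_0=1/2$ if $c=0$. The eigenvalues are simple, $\lambda_n=\pi^2n^2+O(1)$, and $w_n\to1$.

The two-atom eigenstates are $e_{ij}=[u_j(\xi)u_i(\eta)-u_i(\xi)u_j(\eta)]/\sqrt2$ with $i>j$, and their energies are $\lambda_i+\lambda_j$. Let $(\tau\psi)(\xi)$ be the value of $\psi$ at $x_1=x_2=\xi/2$, regarded as an element of $L^2(0,1)$. Then
\begin{equation}
\delta(x_1-x_2)=\tau^\dagger\tau,\qquad
\tau e_{ij}=\sqrt{w_i}\,u_j-\sqrt{w_j}\,u_i .
\label{eq:tau}
\end{equation}

\section{Ground-State Properties}

Let $\rho_m$ be the one-body density matrix of component $m$, normalized to unit trace. As in Ref.~\cite{Liu}, we test the SMA with the fidelity~\cite{Jozsa}
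\begin{equation}
\mathcal F=\bigl\|\rho_0^{1/2}\rho_1^{1/2}\bigr\|_1^2,
\end{equation}
which the SMA sets to one.

The answer is expressed through the ground state $\Phi$ of $h_0$, which is unique. For $q>0$ it is the ground state of $N$ scalar bosons with coupling $c_0$. For $q<0$ it describes a balanced mixture of $m_F=\pm1$ atoms, together with one $m_F=0$ atom if $N$ is odd.

For $q>0$ we call $m_F=0$ the majority and $m_F=1$ the minority, and set $r=1$. For $q<0$ and even $N$ we exchange the two names and set $r=2$. Let $\rho$ be the normalized majority density matrix of $\Phi$. Define
\begin{equation}
s(x)=\begin{cases}\hat\psi_0(x)^2\,\Phi,&q>0,\\ \hat\psi_1(x)\hat\psi_{-1}(x)\,\Phi,&q<0.\end{cases}
\end{equation}
The local pair correlation is $G(x)=\|s(x)\|^2$. We write $\bar G=\int_0^1G\,dx$ and $g=G/\bar G$, and also regard $G$ and $g$ as multiplication operators. Finally, $R=(\kappa^2-\partial_x^2)^{-1}$ is the hard-wall Green's function,
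\begin{equation}
R(x,y)=\frac{\sinh(\kappa x_<)\sinh[\kappa(1-x_>)]}{\kappa\sinh\kappa},
\label{eq:R}
\end{equation}
where $x_<$ and $x_>$ are the smaller and the larger of $x$ and $y$.

\begin{theorem}\label{th:gs}
Fix $N\ge2$, $c_0$, and $c_2\ne0$, and take any ground state at zero magnetization.

(i) If $q\to+\infty$, or if $q\to-\infty$ with $N$ even, then
\begin{equation}
\mathcal F=\frac{4\,\|\rho^{1/2}g^{1/2}\|_1^2}{\sqrt{2|q|}}+O(|q|^{-3/4}),
\label{eq:F}
\end{equation}
and the coefficient is finite and positive. The mean number, normalized density matrix, and normalized density of the minority atoms satisfy
\begin{gather}
N_{\rm min}=\frac{r^2c_2^2\,\bar G}{4\kappa^3}\bigl[1+O(\kappa^{-1})\bigr],\label{eq:Nmin}\\
\|\rho_{\rm min}-4\kappa^3RgR\|_1=O(\kappa^{-1}),\label{eq:rhomin}\\
\int_0^1|n_{\rm min}(x)-g(x)|\,dx=O(\kappa^{-1}),\label{eq:nmin}\\
\|\rho_{\rm min}\|_\infty\le\frac{4\max g}{\kappa}+O(\kappa^{-3/2}).\label{eq:max}
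\end{gather}

(ii) If $q\to-\infty$ with $N$ odd, then $\mathcal F=\mathcal F_\Phi+O(\kappa^{-1})$, where $\mathcal F_\Phi$ is the fidelity in the state $\Phi$. It is positive, and $\mathcal F_\Phi=1-O(c_2^2)$ as $c_2\to0$.
\end{theorem}

The proof is in Appendix~\ref{app:gs}. Minority atoms appear as virtual pairs of size $1/\kappa$, created where two majority atoms meet. Their density therefore follows the local pair correlation of the majority gas. Each atom is entangled with its partner and is coherent only over the pair size.

Equation~(\ref{eq:max}) shows that a better choice of mode function cannot repair the SMA. Asymptotically, at least $\kappa/(8\max g)$ orbitals are needed to hold half of the minority atoms. The SMA also gives the wrong power law for their number, $q^{-2}$ in place of $|q|^{-3/2}$. Equation~(\ref{eq:Nmin}) is analogous to the known relation between the closed-channel population and the contact near a Feshbach resonance~\cite{WTC}.

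For $q>0$ the coefficient in Eq.~(\ref{eq:F}) is exactly independent of $c_2$. Liu \emph{et al.} noticed this insensitivity for two atoms and explained it at first order in the interaction. At large $q$ it holds for every $N$, even if $|c_2|$ exceeds $c_0$.

For $c_0=0$ and $q>0$, all atoms in $\Phi$ occupy $\sqrt2\sin\pi x$. Then, for every $N$ and $c_2\neq0$,
\begin{equation}
g(x)=\frac83\sin^4\pi x,\qquad \mathcal F\simeq\frac{20}{3\sqrt{2q}} .
\label{eq:free}
\end{equation}
The minority density at the center tends to $8/3$, against $2$ for the majority. This quantifies the central enhancement reported in Ref.~\cite{Liu}. The first-order two-atom series in Appendix A of that paper provides a check. At large $q$ it has weight $10c_2^2/\kappa^4$ in the lowest box mode and trace $3c_2^2/(2\kappa^3)$, and the ratio is $20/(3\kappa)$.

For two atoms with any couplings, Eq.~(\ref{eq:tau}) gives the profile in closed form,
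\begin{equation}
g(x)\propto\left[\frac{\cos k_0(1-2x)}{\cos k_0}-\frac{\cos k_1(1-2x)}{\cos k_1}\right]^2 .
\end{equation}
Here $c=c_0$ for $q>0$, and $c=c_0-c_2$ for $q<0$.

Part (ii) has no two-atom counterpart. For odd $N$, zero magnetization forces one atom to remain in $m_F=0$ however negative $q$ becomes. That atom outweighs the virtual pairs in $\rho_0$. For weak spin exchange, adding a single atom therefore changes the limiting fidelity from zero to nearly one.

\section{Quench Spin Dynamics}

We now evolve a fixed initial state with $H$ and follow the fraction $p_0(t)=\la N_0\ra/N$. The SMA predicts that $p_0$ freezes as $|q|\to\infty$. For a bounded interaction this would follow from the strong-coupling form of the quantum Zeno effect~\cite{Burgarth,Szabo}. The contact interaction is unbounded and can convert arbitrarily large Zeeman energies into motion. Freezing still holds on average over $q$.

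\begin{theorem}\label{th:freeze}
Fix $N$, $c_0$, $c_2$, the sign of $q$, an initial state, and a time $t_0$. Then
\begin{equation}
\lim_{Q\to\infty}\frac1Q\int_Q^{2Q}\max_{|t|\le t_0}|p_0(t)-p_0(0)|\;d|q|=0 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:freeze}. On a fixed time window, the SMA thus predicts the populations correctly for most large $q$, even where the ground-state fidelity tends to zero.

To find the exceptional values of $q$, we specialize to $N=2$ and $q>0$. Let $|a\ra=|0,0\ra$ and $|b\ra=(|1,-1\ra+|-1,1\ra)/\sqrt2$. We start from
\begin{equation}
\Psi(0)=\psi_{\rm in}\otimes\bigl(\sqrt2\,|a\ra+|b\ra\bigr)/\sqrt3 ,
\label{eq:init}
\end{equation}
where $\psi_{\rm in}$ is normalized, has finite kinetic energy, and has the symmetries of Sec.~\ref{sec:two}. Reference~\cite{Liu} uses $\psi_{\rm in}=2\sin\pi x_1\sin\pi x_2$. In the channels $(a,b)$,
\begin{equation}
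H=\begin{pmatrix}h_a&\gamma\tau^\dagger\tau\\ \gamma\tau^\dagger\tau&h_b+2q\end{pmatrix},
\label{eq:H2}
\end{equation}
with $h_a=h(c_0)$, $h_b=h(c_0-c_2)$, and $\gamma=\sqrt2c_2$. The fraction $p_0$ is the probability of channel $a$. From now on $\ell$, $\lambda_n$, $u_n$, $w_n$, and $e_{ij}$ refer to $c=c_0$.

Let $\lambda_n$ be the eigenvalue of $\ell$ closest to $2q$, and put $\Delta=2q-\lambda_n$. Consider the two-channel Hamiltonian
\begin{equation}
H_\Delta=\begin{pmatrix}\ell-\Delta&\gamma\tau\\ \gamma\tau^\dagger&h_b\end{pmatrix},
\label{eq:Heff}
\end{equation}
which does not depend on $n$. Its upper component is a function $\phi\in L^2(0,1)$ of one variable. It describes the slow center-of-mass motion of two $m_F=0$ atoms with relative momentum close to $n\pi$. Let $P_\Delta(t)=\|\phi(t)\|^2$ for the initial condition $(0,\psi_{\rm in})$.

\begin{theorem}\label{th:high}
Fix $c_0$, $c_2$, $\psi_{\rm in}$, and $t_0$. As $q\to\infty$,
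\begin{equation}
\max_{|t|\le t_0}\Bigl|p_0(t)-\frac23-\frac13P_\Delta(t)\Bigr|\to0 .
\label{eq:high}
\end{equation}
Moreover, $\max_{|t|\le t_0}P_\Delta(t)\to0$ as $|\Delta|\to\infty$. At fixed $\Delta$ and small $t$,
\begin{equation}
P_\Delta(t)=2c_2^2\|\tau\psi_{\rm in}\|^2t^2+o(t^2).
\label{eq:short}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:high}. For the initial state of Ref.~\cite{Liu}, Eq.~(\ref{eq:short}) reads $P_\Delta\simeq3c_2^2t^2$, so the limit is nontrivial. Around each of the points $q=\lambda_n/2\simeq\pi^2n^2/2$, the same resonance structure recurs with a height and width that do not shrink as $n\to\infty$. The average in Theorem~\ref{th:freeze} therefore cannot be removed.

There are of order $Q^{1/2}$ such points in $[Q,2Q]$, and $P_\Delta$ is continuous in $\Delta$. Hence, for any sufficiently small threshold, the fraction of this interval on which $p_0$ changes by more than the threshold before time $t_0$ is of exact order $Q^{-1/2}$.

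For weak spin exchange, the structure can be resolved explicitly at every $n$.

\begin{theorem}\label{th:weak}
Fix $c_0\ge0$ and $q_0>0$, and let $c_2\to0$ with $q-q_0=O(c_2)$. Let $\psi_{\rm in}$ be the ground state of $h(c_0+c_2)$, so that the state (\ref{eq:init}) is stationary at $q=0$. If $2q_0=\lambda_n-\lambda_j$ with $n\ge2$ and $j\in\{0,1\}$, then
\begin{equation}
p_0(t)=\frac23+\frac{v_{nj}^2}{3\Omega_{nj}^2}\sin^2(\Omega_{nj}t)+O(|c_2|+c_2^2|t|),
\label{eq:rabi}
\end{equation}
where $\Omega_{nj}^2=(q-q_{nj})^2+v_{nj}^2$ and
\begin{align}
q_{nj}&=\tfrac12\bigl[\lambda_n-\lambda_j+c_2(w_0+w_1)\bigr],\label{eq:qnj}\\
v_{nj}&=|c_2|\sqrt{2w_nw_j}.\label{eq:vnj}
\end{align}
For every other $q_0$, $p_0(t)=2/3+O(|c_2|+c_2^2|t|)$.
\end{theorem}

The proof is in Appendix~\ref{app:weak}. The resonances visible on the time scale $1/|c_2|$ form doublets, $j=0,1$, and this selection rule holds to all orders in $c_0$. Each has height $1/3$, which accounts for the nearly equal peaks found in Ref.~\cite{Liu}. Its half width in $q$ is $v_{nj}$, and the macromotion at its center has angular frequency $2v_{nj}$.

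\begin{table}[t]
\caption{Position $\tilde q=q/(2|c_2|)$ of the lowest beyond-SMA resonance at $c_0=1$. The three-level value is the degeneracy point $q=3\pi^2/2+3c_2/4$ of the model in Ref.~\cite{Liu}. The GVV value is quoted from Table I of that paper.}
\label{tab}
\begin{tabular}{lcccc}
\toprule
&$c_2$&Three-level&Eq.~(\ref{eq:qnj})&GVV\\
\midrule
$^{7}$Li&$-1/2$&14.4&14.5&14.5\\
$^{87}$Rb&$-1/200$&1480.1&1481.2&1481.2\\
$^{23}$Na&$3/100$&247.1&247.2&247.2\\
\bottomrule
\end{tabular}
\end{table}

For $c_0=1$, the first three roots of Eq.~(\ref{eq:robin}) are $0.65327$, $3.29231$, and $6.36162$. The corresponding weights are $0.3627$, $0.9353$, and $0.9818$. This gives $q_{21}=14.8155+0.649\,c_2$, which matches the GVV positions to all published digits (Table~\ref{tab}).

In the scaled time $2|c_2|t$, the macromotion frequency is $\sqrt{2w_1w_2}/(2\pi)=0.216$. The GVV values are $0.22$ for Rb and Na, and $0.20$ for Li, where $c_2$ is not small. The comparison involves slightly different initial states, since Ref.~\cite{Liu} takes the noninteracting $\psi_{\rm in}$.

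\section{Conclusions}

We have determined how the SMA fails at large quadratic Zeeman energy for any number of spin-1 atoms in a box and any contact couplings. The ground-state fidelity obeys the inverse-square-root law (\ref{eq:F}), except for odd $N$ at negative $q$. After a quench, the spin populations freeze for most large $q$. For two atoms the remaining resonances form an infinite series governed by Eq.~(\ref{eq:Heff}).

These results are asymptotic. The error constants are not uniform in $N$, the large-$q$ statements on dynamics refer to fixed time windows, and we have not proved that $\mathcal F$ is monotonic at finite $q$. Equation~(\ref{eq:free}) indicates that at weak coupling the fidelity law requires $\sqrt{2|q|}\gg20/3$, so it complements the moderate-field results of Ref.~\cite{Liu}. In an experiment, $|q|$ must also stay below the transverse excitation energy for the 1D model to apply.

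\appendix

\section{Ground-state analysis}
\label{app:gs}

\subsection{The limiting state}

In the sector $K=0$ all $N_m$ are fixed. Hence $h_0$ acts on a scalar wave function as $T+\sum_{i<j}c_{ij}\delta(x_i-x_j)$, with real constants $c_{ij}$. First drop the exchange symmetry, and let $\Phi$ be a real ground state with energy $E_*$.

We remove the cusps with a Jastrow factor, as in the regularity theory of atoms~\cite{HO}. Write $\Phi=e^J\Theta$ with $J=\frac12\sum_{i<j}c_{ij}|x_i-x_j|$. The delta functions cancel and leave
\[
\nabla^2\Theta+2\nabla J\cdot\nabla\Theta+(|\nabla J|^2+2E_*)\Theta=0 .
\]
The coefficients are bounded. The equation extends across the walls if $\Theta$ is reflected oddly and $J$ evenly. Interior $L^p$ estimates~\cite{GT} then show that $\Theta$ is continuously differentiable on the closed cube, so $\Phi$ is Lipschitz.

Since $|\Phi|$ also minimizes the energy, Harnack's inequality~\cite{GT} shows that $\Phi$ has no interior zero. It is therefore unique, can be chosen positive, and has the required exchange symmetry. In case (i) it follows that $s$ is Lipschitz in all its coordinates and vanishes at the walls. Thus $G$ is Lipschitz, positive in the interior, and zero at the walls.

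\subsection{Size of the pair sectors}

Let $\Psi$ be a normalized ground state of $H$. Its energy obeys $-C\le E\le E_*$, and Eq.~(\ref{eq:coer}) gives $\|\nabla\Psi\|\le C$. Testing the eigenvalue equation with $\Psi_{>k}$ yields
\[
\la\Psi_{>k}|H-E|\Psi_{>k}\ra=-\la\Psi_{k+1}|V|\Psi_k\ra .
\]
For large $\kappa$ the left side is at least $\|\Psi_{>k}\|_\kappa^2/4$. Equations~(\ref{eq:trace}) and (\ref{eq:V}) then give
\begin{equation}
\|\Psi_{>k}\|_\kappa\le\frac{C|\Psi_k|_c}{\kappa^{1/2}},\qquad
|\Psi_{>k}|_c\le\frac{C|\Psi_k|_c}{\kappa}.
\label{eq:ladder}
\end{equation}
Taking $k=0$ and then $k=1$, we obtain
\begin{gather}
\|\Psi_{>0}\|=O(\kappa^{-3/2}),\qquad |\Psi_{>0}|_c=O(\kappa^{-1}),\nonumber\\
\|\Psi_{>1}\|=O(\kappa^{-5/2}).
\label{eq:sizes}
\end{gather}

Choose the phase so that $\Psi_0=\alpha\Phi+\Phi^\perp$ with $\alpha\ge0$ and $\la\Phi|\Phi^\perp\ra=0$. Testing with $\Phi^\perp$ gives
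\[
\la\Phi^\perp|h_0-E|\Phi^\perp\ra=-\la\Phi^\perp|V|\Psi_1\ra .
\]
The gap of $h_0$, together with $E\le E_*$ and Eq.~(\ref{eq:coer}), bounds the left side below by $\|\nabla\Phi^\perp\|^2/C$. Hence $\|\nabla\Phi^\perp\|=O(\kappa^{-1})$ and $1-\alpha=O(\kappa^{-2})$. Consequently
\begin{equation}
\|\Psi-\Phi\|+|\Psi-\Phi|_c=O(\kappa^{-1}).
\label{eq:close}
\end{equation}

For any $W$ in the sector $K=1$, the eigenvalue equation now gives
\begin{align}
&\la W|T+\kappa^2|\Psi_1\ra+\la W|V|\Phi\ra\nonumber\\
&\quad=E\la W|\Psi_1\ra-\la W|V|\Psi-\Phi\ra\nonumber\\
&\quad=O(\kappa^{-3/2})\,\|W\|_\kappa .
\label{eq:one}
\end{align}

\subsection{The one-pair amplitude}

Assume case (i). A state with $K=1$ can be written as
\[
W=\frac1{\sqrt r}\iint dx\,dy\,\hat\psi_m^\dagger(x)\hat\psi_{-m}^\dagger(y)\,\zeta(x,y),
\]
where $m$ is the minority index. The amplitude $\zeta(x,y)$ is a state of the other $N-2$ atoms, whose coordinates we call $z$. It is symmetric in $x$ and $y$ if $r=2$. This representation preserves the norm and the kinetic energy, and Eq.~(\ref{eq:mix}) gives
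\[
\la W|V|\Phi\ra=\sqrt r\,c_2\int dy\,\la\zeta(y,y)|s(y)\ra .
\]
Let $\chi_1$ be the amplitude of $\Psi_1$. In terms of amplitudes, the estimate (\ref{eq:one}) holds without any symmetry condition on $\zeta$, because for $r=2$ an antisymmetric part contributes nothing to its left side.

We compare $\chi_1$ with $\chi(x,y)=R(x,y)s(y)$. Use $(\kappa^2-\partial_x^2)R=(\kappa^2-\partial_y^2)R=\delta(x-y)$ and integrate by parts. This gives the identity
\begin{align}
&\la\zeta|T+\kappa^2|\chi\ra-\int dy\,\la\zeta(y,y)|s(y)\ra\nonumber\\
&\quad=\frac12\iint dx\,dy\,\Bigl[R\la\partial_y\zeta|\partial_ys\ra+R\la\nabla_z\zeta|\nabla_zs\ra\nonumber\\
&\hspace{32mm}-(\partial_yR)\la\zeta|\partial_ys\ra\Bigr].
\label{eq:ident}
\end{align}
Equation~(\ref{eq:R}) implies $0\le R\le e^{-\kappa|x-y|}/(2\kappa)$ and $|\partial_yR|\le e^{-\kappa|x-y|}$. Therefore $\int R^2dx\le1/(4\kappa^3)$ and $\int(\partial_yR)^2dx\le1/\kappa$. By the Cauchy--Schwarz inequality, the right side of Eq.~(\ref{eq:ident}) is $O(\kappa^{-3/2})\|\zeta\|_\kappa$.

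Add $\sqrt r\,c_2$ times Eq.~(\ref{eq:ident}) to Eq.~(\ref{eq:one}), and choose $\zeta=\chi_1+\sqrt r\,c_2\chi$. The contact terms cancel, leaving $\|\zeta\|_\kappa=O(\kappa^{-3/2})$. Hence
\begin{equation}
\|\chi_1+\sqrt r\,c_2\chi\|=O(\kappa^{-5/2}).
\label{eq:chi}
\end{equation}

\subsection{The minority density matrix}

Regard $\chi$ as the kernel of an operator from functions of $(y,z)$ to functions of $x$. Then $\chi\chi^\dagger=RGR$. The maximum principle gives
\[
0\le\frac{e^{-\kappa|x-y|}}{2\kappa}-R(x,y)\le\frac{e^{-\kappa(x+y)}+e^{-\kappa(2-x-y)}}{2\kappa}.
\]
Thus $4\kappa^3\int R^2dy=1+O(e^{-\kappa d})$, where $d=\min(x,1-x)$. Since $G$ is Lipschitz and $G(x)\le Cd$, we have uniformly in $x$
\begin{equation}
(RGR)(x,x)=\frac{G(x)+O(\kappa^{-1})}{4\kappa^3}.
\label{eq:diag}
\end{equation}
In particular, $\|\chi\|_2^2=\bar G[1+O(\kappa^{-1})]/(4\kappa^3)$.

The unnormalized minority density matrix is $BB^\dagger$, where $B$ has the kernel $\hat\psi_m(x)\Psi$. The sector $K=1$ contributes $\sqrt r\,\chi_1$ to this kernel. The higher sectors contribute at most $\sqrt N\|\Psi_{>1}\|$ in norm. Equations~(\ref{eq:sizes}) and (\ref{eq:chi}) give
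\[
\|B+rc_2\chi\|_2=O(\kappa^{-5/2}).
\]
As $N_{\rm min}=\|B\|_2^2$, this proves Eq.~(\ref{eq:Nmin}).

Let a tilde denote normalization to unit Hilbert--Schmidt norm, and absorb the sign of $-c_2$ in $\tilde\chi$. Then
\begin{equation}
\|\tilde B-\tilde\chi\|_2=O(\kappa^{-1}).
\label{eq:purif}
\end{equation}
H\"older's inequality gives $\|\tilde B\tilde B^\dagger-\tilde\chi\tilde\chi^\dagger\|_1\le2\|\tilde B-\tilde\chi\|_2$, which proves Eq.~(\ref{eq:rhomin}). The trace norm bounds the $L^1$ norm of the density, so Eq.~(\ref{eq:nmin}) follows from Eq.~(\ref{eq:diag}). Finally, $\|\chi\|_\infty^2\le\kappa^{-4}\max G$ and $\|\tilde B\|_\infty\le\|\tilde\chi\|_\infty+O(\kappa^{-1})$. Squaring the last bound gives Eq.~(\ref{eq:max}).

\subsection{The fidelity}

By polar decomposition, the square root of the fidelity of two density matrices $XX^\dagger$ and $YY^\dagger$ is $\|X^\dagger Y\|_1$. If $X$ and $Y$ are replaced by other normalized operators $X'$ and $Y'$, H\"older's inequality shows that it changes by at most $\|X-X'\|_2+\|Y-Y'\|_2$.

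Use Eq.~(\ref{eq:close}) for the majority kernel and Eq.~(\ref{eq:purif}) for the minority kernel. This gives
\begin{equation}
\sqrt{\mathcal F}=\frac{\|\rho^{1/2}RG^{1/2}\|_1}{\|\chi\|_2}+O(\kappa^{-1}).
\label{eq:rootF}
\end{equation}

Let $\Lambda=(-\partial_x^2)^{1/2}$ with hard-wall conditions. The norm $\|\rho^{1/2}\Lambda\|_2$ is finite because $\Phi$ has finite kinetic energy. We have $1-\kappa^2R=\Lambda^2R$ and
\[
\|\Lambda R\|_2^2\le\sum_{n\ge1}\frac1{\pi^2n^2+\kappa^2}\le\frac1{2\kappa}.
\]
Therefore
\begin{align*}
\|\rho^{1/2}(1-\kappa^2R)G^{1/2}\|_1
&\le\|\rho^{1/2}\Lambda\|_2\|\Lambda R\|_2\|G^{1/2}\|_\infty\\
&=O(\kappa^{-1/2}).
\end{align*}
Inserting this and the value of $\|\chi\|_2$ in Eq.~(\ref{eq:rootF}) yields
\[
\sqrt{\mathcal F}=2\kappa^{-1/2}\|\rho^{1/2}g^{1/2}\|_1+O(\kappa^{-1}),
\]
whose square is Eq.~(\ref{eq:F}). The coefficient is finite because $\|\rho^{1/2}\|_1\le\|\rho^{1/2}\Lambda\|_2\|\Lambda^{-1}\|_2<\infty$. It is positive because $\|\rho^{1/2}g^{1/2}\|_1^2\ge\int\rho(x,x)g(x)\,dx>0$.

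In case (ii), both components are populated in $\Phi$. Equation~(\ref{eq:close}) then applies to both kernels and gives $\mathcal F=\mathcal F_\Phi+O(\kappa^{-1})$. The density matrices of $\Phi$ have positive kernels, so $\mathcal F_\Phi\ge\Tr(\rho_0\rho_1)>0$.

Let $\Pi$ exchange the position of the $m_F=0$ atom with that of one $m_F=1$ atom. The bound $\|X^\dagger Y\|_1\ge|\Tr X^\dagger Y|$ gives
\[
\sqrt{\mathcal F_\Phi}\ge\la\Phi|\Pi\Phi\ra=1-\tfrac12\|\Phi-\Pi\Phi\|^2 .
\]
The nondegenerate state $\Phi$ is analytic in $c_2$~\cite{Kato} and is fully symmetric at $c_2=0$. Hence $\mathcal F_\Phi=1-O(c_2^2)$, which completes the proof of Theorem~\ref{th:gs}.

\section{Average over the Zeeman energy}
\label{app:freeze}

We compare $e^{-iHt}$ with $\bigoplus_ke^{-i(h_k+k\kappa^2)t}$, which conserves $p_0$. It suffices to show that their difference on a fixed vector, maximized over $|t|\le t_0$, tends to zero on average. Both operators are unitary and the eigenvectors of the $h_k$ form a basis. We may therefore take a normalized $\psi$ in the sector $K=k$ with $h_k\psi=e\psi$. Constants may now depend on $\psi$.

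Put $\omega=\kappa^2$ and $A_\omega=T+V-e+\omega(K-k)$. Define
\[
\epsilon(\omega)=1-\im\la\psi|(A_\omega-i)^{-1}|\psi\ra
=\la\psi|\frac{A_\omega^2}{1+A_\omega^2}|\psi\ra .
\]
The spectral theorem and the inequality $\min(4,t^2x^2)\le(4+t^2)x^2/(1+x^2)$ give
\[
\|(e^{-iA_\omega t}-1)\psi\|^2\le(4+t^2)\,\epsilon(\omega).
\]
We must show that the mean of $\epsilon$ over $[\Omega,2\Omega]$ vanishes as $\Omega\to\infty$. We do so by continuing $\omega$ to imaginary values. Related uses of analyticity occur in spectral averaging~\cite{SW} and in the averaged Zeno product formula~\cite{EI}.

\emph{Sectors $K\le k$.} Let $A'_\omega$ be the restriction of $A_\omega$ to $K\le k$, and set $\epsilon'(\omega)=1-\im\la\psi|(A'_\omega-i)^{-1}|\psi\ra$. For $\im\omega\ge0$, the imaginary part of $A'_\omega-i$ is at most $-1$, so its inverse has norm at most one. Thus $\epsilon'$ is nonnegative, bounded, harmonic in the upper half plane, and continuous up to the real axis. Poisson's formula gives
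\begin{equation}
\frac1\Omega\int_\Omega^{2\Omega}\epsilon'(\omega)\,d\omega\le5\pi\,\epsilon'(i\Omega).
\label{eq:poisson}
\end{equation}

Write $U=(A'_\omega-i)^{-1}\psi=i\psi+W$. For every test vector $X$ with $K\le k$,
\begin{equation}
\la X|A'_\omega-i|W\ra=-i\la X_{k-1}|V|\psi\ra .
\label{eq:W}
\end{equation}
Take $\omega=i\Omega$ and $X=W$. The imaginary part gives
\[
\Omega\|W_{<k}\|^2+\|W\|^2\le C|W_{<k}|_c .
\]
The real part and Eq.~(\ref{eq:coer}) then give $\|\nabla W\|^2\le C|W_{<k}|_c$. By Eq.~(\ref{eq:trace}) with $\kappa=\Omega^{1/2}$, it follows that $|W_{<k}|_c\le C\Omega^{-1/2}$.

Next take $X=\psi$ in Eq.~(\ref{eq:W}). This gives $i\la\psi|W\ra=\la\psi|V|W_{k-1}\ra$, so that
\begin{equation}
\epsilon'(i\Omega)=-\im\la\psi|W\ra\le C\Omega^{-1/2}.
\label{eq:epsp}
\end{equation}

\emph{Sectors $K>k$.} Return to real $\omega=\kappa^2$. Then $\|U\|^2=\im\la\psi|U\ra$, and hence $\|W\|^2=\epsilon'(\omega)$. Let $Y=(A_\omega+i)^{-1}\psi$. Both $U$ and $Y$ have norm at most one. Testing the equation for each with itself gives $\|\nabla U\|,\|\nabla Y\|\le C\kappa$. Equation~(\ref{eq:trace}) then implies
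\[
|Y|_c\le C\kappa^{1/2},\qquad
|U|_c\le C\bigl(1+\kappa^{1/2}\epsilon'^{1/4}\bigr).
\]
Testing the equation for $Y$ with $Y_{>k}$, as in Eq.~(\ref{eq:ladder}), gives $|Y_{>k}|_c\le C\kappa^{-1}|Y_k|_c\le C\kappa^{-1/2}$.

Evaluate $\la Y|A_\omega-i|U\ra$ once with the equation for $Y$ and once with that for $U$. The result is
\[
\la\psi|U\ra=\la\psi|(A_\omega-i)^{-1}|\psi\ra+\la Y_{k+1}|V|U_k\ra .
\]
Therefore $|\epsilon-\epsilon'|\le C(\kappa^{-1/2}+\epsilon'^{1/4})$. By Eqs.~(\ref{eq:poisson}) and (\ref{eq:epsp}) and Jensen's inequality, the mean of $\epsilon$ over $[\Omega,2\Omega]$ is $O(\Omega^{-1/8})$. This proves Theorem~\ref{th:freeze}.

\section{Effective two-channel model}
\label{app:high}

\emph{Self-energy.} Fix a nonreal $z$. We eliminate the upper channel by Feshbach projection~\cite{Feshbach}. The $bb$ blocks of $(H-2q-z)^{-1}$ and $(H_\Delta-z)^{-1}$ are
\begin{equation}
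\mathcal G_{q,\Delta}(z)=\bigl[h_b-z-\gamma^2\tau^\dagger S_{q,\Delta}(z)\tau\bigr]^{-1},
\label{eq:fesh}
\end{equation}
where
\[
S_q=\tau(h_a-2q-z)^{-1}\tau^\dagger,\qquad S_\Delta=(\ell-\Delta-z)^{-1}.
\]
Put $d_{ij}=\lambda_i+\lambda_j-2q-z$. In the basis $u_j$, Eq.~(\ref{eq:tau}) gives
\begin{equation}
(S_q)_{jj}=\sum_{i\ne j}\frac{w_i}{d_{ij}},\quad
(S_q)_{ij}=-\frac{\sqrt{w_iw_j}}{d_{ij}}\quad(i\ne j).
\label{eq:S}
\end{equation}

The spectrum of $\ell$ obeys $|\lambda_i-\lambda_l|\ge|i^2-l^2|/C$. If $\lambda_l$ is the eigenvalue closest to a real number $x$, then $|\lambda_i-x|\ge|\lambda_i-\lambda_l|/2$. Hence
\begin{equation}
\sum_{i\ne l}\frac1{|\lambda_i-x|}\le C\,\frac{\ln(l+2)}{l+1}.
\label{eq:sum}
\end{equation}
It follows that $\sum_i|d_{ij}|^{-1}\le|\im z|^{-1}+C$ for all $j$ and $q$. The absolute row and column sums of $S_q$ are therefore bounded, and the Schur test bounds $\|S_q\|_\infty$ uniformly in $q$. Also $\|S_\Delta\|_\infty\le|\im z|^{-1}$.

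Let $q\to\infty$ with the matrix indices fixed. The off-diagonal entries in Eq.~(\ref{eq:S}) tend to zero. In the diagonal entry, the term $i=n$ equals $w_n(S_\Delta)_{jj}$, and $w_n\to1$. For $i\ne n$ and large $n$ we have $|d_{ij}|\ge|\lambda_i-2q|/2$, so Eq.~(\ref{eq:sum}) bounds the other terms by $O(n^{-1}\ln n)$ in total. Thus $S_q-S_\Delta$ is uniformly bounded and tends weakly to zero. This holds whether or not $\Delta$ stays bounded.

\emph{Resolvents.} Both operators in Eq.~(\ref{eq:fesh}) are blocks of resolvents, so their norms are at most $|\im z|^{-1}$. Test the equation for $\mathcal G\psi$ with $\mathcal G\psi$, and use the bounds on $S_{q,\Delta}$ and Eq.~(\ref{eq:trace}). This gives $\|T^{1/2}\mathcal G_{q,\Delta}\|_\infty\le C$ at both $z$ and $\bar z$.

The operator $L=\tau T^{-1/2}$ is compact. Indeed, by Eq.~(\ref{eq:trace}) its norm on the subspace $T>E$ is $O(E^{-1/4})$, and the complementary subspace is finite dimensional. The resolvent identity reads
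\[
\mathcal G_q-\mathcal G_\Delta=\gamma^2(\mathcal G_qT^{1/2})\,L^\dagger(S_q-S_\Delta)L\,(T^{1/2}\mathcal G_\Delta).
\]
Compact factors on both sides turn bounded weak convergence into norm convergence. Hence $\|\mathcal G_q(z)-\mathcal G_\Delta(z)\|_\infty\to0$ for every nonreal $z$.

\emph{Time evolution.} Linear combinations of the functions $(x-z)^{-1}$ are uniformly dense in the continuous functions that vanish at infinity. For every such function $F$, the $bb$ blocks of $F(H-2q)$ and $F(H_\Delta)$ therefore differ by $o(1)$ in norm. The convergence is uniform over the compact family $F(x)=\theta(x)e^{-ixt}$, $|t|\le t_0$, where $0\le\theta\le1$ is a continuous cutoff of compact support.

To remove the cutoff, take $\psi$ in the operator domain of $h_b$. Then
\[
\|H_\Delta(0,\psi)\|^2=\gamma^2\|\tau\psi\|^2+\|h_b\psi\|^2
\]
is independent of $\Delta$. If $\theta=1$ on $[-E,E]$, the expectation of $1-\theta(H_\Delta)$ in $(0,\psi)$ is thus at most $C/E^2$. By the convergence just proved, that of $1-\theta(H-2q)$ is at most $C/E^2+o(1)$. Letting $q\to\infty$ and then $E\to\infty$ gives
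\[
\max_{|t|\le t_0}\bigl\|\bigl[e^{-i(H-2q)t}\bigr]_{bb}\psi-\bigl[e^{-iH_\Delta t}\bigr]_{bb}\psi\bigr\|\to0 .
\]
By density this holds for all $\psi$.

The part of the state (\ref{eq:init}) that starts in channel $a$ has an energy independent of $q$. By energy conservation and Eq.~(\ref{eq:coer}), its amplitude in channel $b$ is $O(q^{-1/2})$ at all times. Hence $1-p_0(t)=[1-P_\Delta(t)]/3+o(1)$, which is Eq.~(\ref{eq:high}).

As $|\Delta|\to\infty$, the operator $S_\Delta$ itself tends weakly to zero. The same argument then compares $H_\Delta$ with the uncoupled $h_b$, and gives $\max_{|t|\le t_0}P_\Delta(t)\to0$.

Finally, the upper component of the solution $(\phi,\psi)$ of the two-channel model obeys
\[
\phi(t)=-i\gamma\int_0^te^{-i(\ell-\Delta)(t-t')}\tau\psi(t')\,dt' .
\]
The evolution is continuous in the energy norm, so $\tau\psi(t')\to\tau\psi_{\rm in}$ as $t'\to0$. This gives Eq.~(\ref{eq:short}) and completes the proof of Theorem~\ref{th:high}.

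\section{Weak spin exchange}
\label{app:weak}

By Eq.~(\ref{eq:trace}), the Hamiltonian (\ref{eq:H2}) is an analytic family of forms in $c_2$ and $q$. We use the following consequence of analytic perturbation theory (Ref.~\cite{Kato}, Chap.~VII). Near an isolated eigenvalue of finite multiplicity, a perturbation of size $O(c_2)$ rotates the spectral subspace by a unitary $1+O(c_2)$. After this rotation, the Hamiltonian on the subspace equals its compression to the unperturbed eigenspace, up to $O(c_2^2)$. For a vector in that eigenspace, the compressed evolution is therefore accurate to $O(|c_2|+c_2^2|t|)$. The same result gives $\psi_{\rm in}=e_{10}+O(c_2)$.

At $c_2=0$ and $q=q_0$, the state $e_{10}|a\ra$ is the nondegenerate ground state. To the stated accuracy it only acquires a phase. The state $e_{10}|b\ra$ is degenerate exactly with those $e_{ij}|a\ra$ for which $\lambda_i+\lambda_j=\lambda_0+\lambda_1+2q_0$. The perturbation has no matrix elements within channel $a$. For $n\ge2$, Eq.~(\ref{eq:tau}) gives
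\begin{align*}
\la\tau e_{10}|\tau e_{10}\ra&=w_0+w_1,\\
\la\tau e_{n0}|\tau e_{10}\ra&=\sqrt{w_nw_1},\\
\la\tau e_{n1}|\tau e_{10}\ra&=-\sqrt{w_nw_0},\\
\la\tau e_{ij}|\tau e_{10}\ra&=0\qquad(i>j\ge2).
\end{align*}
A coupled degenerate state thus exists only if $2q_0=\lambda_n-\lambda_j$ with $n\ge2$ and $j\in\{0,1\}$. Otherwise $e_{10}|b\ra$ is an eigenvector of the compression, and $p_0$ is constant to the stated accuracy.

No two of these resonance values coincide. A coincidence would require $\lambda_n-\lambda_m=\lambda_1-\lambda_0$ with $n>m\ge2$. For $c_0\ge0$ we have $n\pi\le k_n<(n+\frac12)\pi$. The left side therefore exceeds $11\pi^2/4$, while the right side is less than $9\pi^2/4$.

At a resonance, $e_{10}|b\ra$ consequently couples to exactly one state, with a matrix element of modulus $v_{nj}$. The detuning is
\[
2q-c_2(w_0+w_1)-(\lambda_n-\lambda_j)=2(q-q_{nj}).
\]
The two-level Rabi formula, applied to the initial weight $1/3$ in channel $b$, gives Eq.~(\ref{eq:rabi}). This proves Theorem~\ref{th:weak}.

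\begin{thebibliography}{99}
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998).
\bibitem{Ohmi} T. Ohmi and K. Machida, J. Phys. Soc. Jpn. \textbf{67}, 1822 (1998).
\bibitem{KU} Y. Kawaguchi and M. Ueda, Phys. Rep. \textbf{520}, 253 (2012).
\bibitem{SKU} D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. \textbf{85}, 1191 (2013).
\bibitem{Law} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. \textbf{81}, 5257 (1998).
\bibitem{Yi} S. Yi, \"O. E. M\"ustecapl{\i}o\u{g}lu, C. P. Sun, and L. You, Phys. Rev. A \textbf{66}, 011601 (2002).
\bibitem{Zhang} W. Zhang, S. Yi, and L. You, New J. Phys. \textbf{5}, 77 (2003).
\bibitem{Klempt} C. Klempt \emph{et al.}, Phys. Rev. Lett. \textbf{103}, 195302 (2009).
\bibitem{Jie20} J. Jie, Q. Guan, S. Zhong, A. Schwettmann, and D. Blume, Phys. Rev. A \textbf{102}, 023324 (2020).
\bibitem{Jie23} J. Jie \emph{et al.}, Phys. Rev. A \textbf{107}, 053309 (2023).
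\bibitem{Wills} W. Wills, D. Blume, and Q. Guan, \emph{Dynamics of spinor Bose-Einstein condensates close to spin-spatial resonances}, arXiv:2604.16732.
\bibitem{Mittal} K. M. Mittal, S. I. Mistakidis, P. G. Kevrekidis, and P. Schmelcher, Phys. Rev. A \textbf{102}, 013302 (2020).
\bibitem{Cao} J. Cao, Y. Jiang, and Y. Wang, EPL \textbf{79}, 30005 (2007).
\bibitem{Liu} Y. Liu, F. Deng, H. Qiao, and W. Zhang, \emph{Unconventional quantum spin mixing of two spin-1 atoms beyond the single-mode approximation}, arXiv:2610.20096.
\bibitem{Gaudin} M. Gaudin, Phys. Rev. A \textbf{4}, 386 (1971).
\bibitem{Geiger} B. Geiger, J.-D. Urbina, Q. Hummel, and K. Richter, Phys. Rev. E \textbf{96}, 022204 (2017); arXiv:1705.09637.
\bibitem{Jozsa} R. Jozsa, J. Mod. Opt. \textbf{41}, 2315 (1994).
\bibitem{WTC} F. Werner, L. Tarruell, and Y. Castin, Eur. Phys. J. B \textbf{68}, 401 (2009).
\bibitem{Burgarth} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum \textbf{6}, 737 (2022).
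\bibitem{Szabo} Z. Szab\'o, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth, and D. Lonigro, \emph{Robust quantification of spectral transitions in perturbed quantum systems}, arXiv:2505.19904.
\bibitem{HO} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and T. {\O}stergaard S{\o}rensen, Ann. Henri Poincar\'e \textbf{2}, 77 (2001).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Chaps.~8 and 9.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1995).
\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).
\bibitem{EI} P. Exner and T. Ichinose, Ann. Henri Poincar\'e \textbf{6}, 195 (2005).
\bibitem{Feshbach} H. Feshbach, Ann. Phys. (N.Y.) \textbf{5}, 357 (1958).
\end{thebibliography}

\end{document}
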